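\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ngo}{\mathfrak{n}} \newcommand{\mg}{\mathfrak{m}}
\newcommand{\ag}{\mathfrak{a}}  \newcommand{\zg}{\mathfrak{z}}
\newcommand{\hg}{\mathfrak{h}}  \newcommand{\fg}{\mathfrak{f}}
\newcommand{\ggo}{\mathfrak{g}} \newcommand{\lgo}{\mathfrak{l}}
\newcommand{\QQ}{\mathbb{Q}} \newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}} \newcommand{\Gl}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\case}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Anosov Lie algebras up to dimension $8$]{A short proof of the
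classification of Anosov Lie algebras up to dimension $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Will determined the real and the rational Anosov Lie algebras of
dimension at most $8$, and with them the nilmanifolds of these dimensions
which carry an Anosov diffeomorphism. We give a short and self-contained
proof of their theorem. The rational Lie algebra is read off directly from
the automorphism, mostly by computing determinants on invariant subspaces,
so that no classification of complex Lie algebras, of real forms or of
rational forms is needed. The list of possible signatures, as corrected by
Der\'e, follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An {\it Anosov diffeomorphism} of a compact manifold $M$ is one whose
differential preserves a continuous decomposition $TM=E^+\oplus E^-$,
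stretching the first summand and shrinking the second at an exponential
rate. The pair $\{\dim E^+,\dim E^-\}$ is its {\it signature}. Smale
\cite{Sml} asked which manifolds carry such a map, and for nilmanifolds his
question is purely algebraic. An automorphism of a nonzero rational Lie
algebra is called {\it Anosov} if it has no eigenvalue of modulus $1$ and its
matrix in some basis lies in $\Gl_n(\ZZ)$. It has signature $\{p,q\}$ if $p$
of its eigenvalues lie outside the unit circle and $q$ inside. A rational Lie
algebra with such an automorphism is called {\it Anosov}, and so is a real
Lie algebra with an Anosov rational form. By results of Franks, Manning and
Dekimpe \cite{Frn,Mnn,Dkm}, a nilmanifold $N/\Gamma$ carries an Anosov
diffeomorphism of a given signature exactly when the rational Lie algebra of
$\Gamma$ has an Anosov automorphism of that signature (see
\cite[Section 1]{Dr}).

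Dimensions up to $6$ were treated in \cite{Ito,CKS,Mlf}. Lauret and Will
\cite{LW,LW2} then classified the real and the rational Anosov Lie algebras
of dimension at most $8$; their result is displayed in Table \ref{result}.
Their proof has four stages:
\begin{itemize}
\item[(i)] find the possible complexifications, by examining which pairs of
eigenvectors can have a nonzero bracket;
\item[(ii)] find the real forms of these complex Lie algebras;
\item[(iii)] find all the rational forms of the real ones, using the theory
of Grunewald and Segal \cite{GS}, Scheuneman duality \cite{Sch} and a direct
computation in the $3$-step case;
\item[(iv)] decide which of the rational forms are Anosov.
\end{itemize}
Parts of this proof have since been simplified. Mainkar \cite{Mnk} disposed
of the types $(4,3)$, $(5,2)$, $(5,3)$ and $(3,3,2)$ by comparing degrees of
algebraic units. Payne \cite{Pyn} used Galois groups to list the $2$-step
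Anosov Lie algebras with at most five generators, and Der\'e \cite{Dr}
shortened the construction of examples by Galois descent. We know of no
other proof of the whole classification.

The purpose of this paper is to give one in which stages (i)--(iii) do not
occur. We work over $\QQ$ or a quadratic field, and the real classification
comes last, by extension of scalars (Theorems \ref{rat} and \ref{real}).
Beyond linear algebra and elementary facts on number fields, the proof uses
only Jacobson's theorem, which says that an Anosov Lie algebra is nilpotent,
and the solvability of Pell's equation.

The argument runs as follows. After a normalization, the automorphism has
determinant $1$ on every rational invariant subspace. A symmetric form of
Mainkar's degree argument splits the Lie algebra into ideals indexed by
primes, and this leaves five types at once (Section \ref{anosov}). Type
$(3,3)$ is free. For the types $(4,2)$ and $(6,2)$ the bracket is a pair of
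conjugate alternating forms over a real quadratic field. The determinant
forces them to be degenerate, and their two radicals exhibit the rational
structure. Type $(4,2,2)$ follows from type $(4,2)$ by one more determinant,
and type $(4,4)$ is settled by the signature of the wedge product on
$\Lambda^2\QQ^4$. These four cases, which account for most of the work in
\cite{LW}, are where our proof is new (Section \ref{cla}). The Lie algebras
which appear are described beforehand in Section \ref{models}.

It is also asserted in \cite{LW} that the signature in the nonabelian case
must be $\{3,3\}$ or $\{4,4\}$. This is not so: Der\'e \cite{Dr} found
examples of signature $\{2,4\}$ and $\{3,5\}$ and determined where they
occur. We recover the corrected statement in Section \ref{sign}.

\begin{table}[ht]
\small
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{ccccc}
\hline\hline
\text{Real Lie algebra} & \text{Dim.} & \text{Type} &
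\text{Anosov rational forms} & \text{Signatures}\\ \hline
\RR^n,\ 2\le n\le 8 & n & (n) & \QQ^n & \\
\hg_3\oplus\hg_3 & 6 & (4,2) & \ngo_k^{\QQ},\ k\ge 2 & \{3,3\},\ \{2,4\}\\
\fg_3 & 6 & (3,3) & \fg_3^{\QQ} & \{3,3\}\\
\hg_3\oplus\hg_3\oplus\RR^2 & 8 & (6,2) & \ngo_k^{\QQ}\oplus\QQ^2,\ k\ge 2 &
\{4,4\},\ \{3,5\}\\
\fg_3\oplus\RR^2 & 8 & (5,3) & \fg_3^{\QQ}\oplus\QQ^2 & \{4,4\}\\
\ggo & 8 & (6,2) & \ggo^{\QQ} & \{4,4\}\\
\hg & 8 & (4,4) & \hg_k^{\QQ},\ k\ge 1 &
\{4,4\};\ \{3,5\}\text{ if }k\ge 2\\
\lgo_4\oplus\lgo_4 & 8 & (4,2,2) & \lgo_k^{\QQ},\ k\ge 2 & \{4,4\}\\
\hline\hline
\end{array}
$$
\caption{The classification, with the signatures of the nonabelian
algebras. The integer $k$ is square-free.}\label{result}
\end{table}

\section{Rational forms of some nilpotent Lie algebras}\label{models}

This section only describes the entries of Table \ref{result}; the names are
those of \cite{LW}. Put $C^0(\ngo)=\ngo$ and
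$C^i(\ngo)=[\ngo,C^{i-1}(\ngo)]$. The {\it type} of a nilpotent Lie algebra
is the list $(n_1,\dots,n_r)$ of the nonzero numbers
$n_i=\dim C^{i-1}(\ngo)/C^i(\ngo)$. The brackets in Table \ref{names} define
Lie algebras over any field. We write $\hg_3(K)$, $\lgo_4(K)$,
$\fg_3^{\QQ}$, $\ggo^{\QQ}$ to specify the field, and the bare symbol for
the real Lie algebra.

\begin{table}[ht]
\small
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{cl}
\hline\hline
\hg_3 & [x,y]=z\\
\lgo_4 & [x,y]=z,\ [x,z]=w\\
\fg_3 & [X_1,X_2]=Z_1,\ [X_1,X_3]=Z_2,\ [X_2,X_3]=Z_3\\
\ggo & [X_1,X_2]=Z_1,\ [X_1,X_3]=Z_2,\ [X_4,X_5]=Z_1,\ [X_4,X_6]=Z_2\\
\hg & [X_1,X_3]=Z_1,\ [X_1,X_4]=Z_2,\ [X_2,X_3]=Z_3,\ [X_2,X_4]=Z_4\\
\hline\hline
\end{array}
$$
\caption{Nonzero brackets of basis vectors.}\label{names}
\end{table}

Thus $\fg_3^{\QQ}=\QQ^3\oplus\Lambda^2\QQ^3$. Setting $P=\la X_1,X_4\ra$ and
$Z=\la Z_1,Z_2\ra$, we also see that
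\begin{equation}\label{g}
\ggo^{\QQ}=P\oplus\Hom(P,Z)\oplus Z,\qquad
[u,p]=u(p)\quad\text{for }u\in\Hom(P,Z),\ p\in P,
\end{equation}
all other brackets between the summands being zero.

Let $k\ge 2$ be square-free and $K=\QQ(\sqrt{k})$. We denote by
$\ngo_k^{\QQ}$ and $\lgo_k^{\QQ}$ the Lie algebras $\hg_3(K)$ and
$\lgo_4(K)$ regarded over $\QQ$. The structure constants given in \cite{LW}
are those of the bases
$$
x,\sqrt{k}x,\sqrt{k}y,y,\sqrt{k}z,z\qquad\text{and}\qquad
x,\sqrt{k}x,y,\sqrt{k}y,z,\sqrt{k}z,w,\sqrt{k}w.
$$
Since $K\otimes\RR\simeq\RR\times\RR$, these are rational forms of
$\hg_3\oplus\hg_3$ and $\lgo_4\oplus\lgo_4$. For a rational vector space $V$
we write $V_K=V\otimes K$, and a bar denotes the conjugation
$\sqrt{k}\mapsto-\sqrt{k}$ on $K$ and on $V_K$.

\begin{lemma}\label{descent}
If $\ngo$ is a rational Lie algebra and
$\ngo\otimes K=\ag\oplus\bar{\ag}$ for a $K$-subalgebra $\ag$ with
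$[\ag,\bar{\ag}]=0$, then $\ngo$ is isomorphic to $\ag$ regarded over $\QQ$.
\end{lemma}

\begin{proof}
The map $u\mapsto u+\bar{u}$ is an injective homomorphism $\ag\to\ngo$, and
both sides have the same dimension over $\QQ$.
\end{proof}

Now let $k\ge 1$ be square-free. Let $V$ be the rational vector space with
basis $X_1,\dots,X_4$, and let $R_k\subset\Lambda^2V$ be spanned by
$$
r=X_1\wedge X_4+kX_2\wedge X_3,\qquad s=X_1\wedge X_3+X_2\wedge X_4.
$$
We define $\hg_k^{\QQ}$ to be the $2$-step nilpotent Lie algebra
$V\oplus(\Lambda^2V/R_k)$, with bracket induced by the wedge product. The
vectors
\begin{equation}\label{ef}
e_{\pm}=X_1\pm\sqrt{k}X_2,\qquad f_{\pm}=X_4\pm\sqrt{k}X_3
\end{equation}
satisfy $e_{\pm}\wedge f_{\pm}=r\pm\sqrt{k}s$. Hence, if $L_{\pm}$ is the
real plane spanned by $e_{\pm}$ and $f_{\pm}$, then
\begin{equation}\label{h}
R_k\otimes\RR=\Lambda^2L_+\oplus\Lambda^2L_-,\qquad
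\hg_k^{\QQ}\otimes\RR=L_+\oplus L_-\oplus(L_+\otimes L_-)\simeq\hg.
\end{equation}

\begin{proposition}\label{distinct}
The real Lie algebras in Table {\rm\ref{result}} are pairwise
non-isomorphic, and so are the rational ones.
\end{proposition}

\begin{proof}
The rows are distinguished by their types, except for the two of type
$(6,2)$, whose centers have dimensions $4$ and $2$. It remains to recover
$k$ within a row. Let $F$ be a subfield of $\CC$.

For $\ngo=\hg_k^{\QQ}$, the space $R_k$ is the kernel of the bracket
$\Lambda^2(\ngo/C^1(\ngo))\to C^1(\ngo)$. By (\ref{h}), the decomposable
elements of $R_k\otimes\CC$ are the multiples of $r\pm\sqrt{k}s$. So
$R_k\otimes F$ contains a nonzero one if and only if $\sqrt{k}\in F$.

For the other three families, $C^1(\ngo)/C^2(\ngo)$ is identified with $Kz$.
The alternating form $\phi([\cdot,\cdot])$ attached to a $\QQ$-linear map
$\phi:Kz\to\CC$ has rank $2$ over $\CC$ exactly when $\phi$ is a nonzero
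multiple of one of the two embeddings of $K$. Such a $\phi$ can take its
values in $F$ if and only if $\sqrt{k}\in F$.

In every case $\ngo$ determines the field $\QQ(\sqrt{k})$, and hence $k$.
\end{proof}

\section{Anosov automorphisms of Lie algebras}\label{anosov}

An automorphism $A$ of a rational Lie algebra $\ngo$ is Anosov if and only
if its eigenvalues are algebraic units of modulus different from $1$ (see
the Appendix). In that case $\ngo$ is nilpotent, by Jacobson's theorem
\cite{Jcb}: a finite-dimensional Lie algebra having an automorphism with no
root of unity among its eigenvalues is nilpotent.

We call an Anosov automorphism {\it normalized} if it is semisimple and the
group $G\subset\CC^*$ generated by its eigenvalues is torsion-free. This can
always be arranged without changing the signature. As in \cite{AS}, first
replace $A$ by its semisimple part, which is an automorphism of $\ngo$ with
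the same eigenvalues. Then raise it to the order of the torsion subgroup of
the finitely generated group $G$. In this section $A$ is normalized and {\it
invariant} means $A$-invariant. Invariant subspaces have invariant
complements, over $\QQ$ and over any extension, and $A$ induces normalized
automorphisms of invariant ideals and their quotients.

\begin{lemma}\label{det}
\begin{itemize}
\item[(i)] On every rational invariant subquotient of $\ngo$ or of its dual,
$A$ has determinant $1$. In particular no such subquotient is a line.
\item[(ii)] If $P\subset\ngo$ is a rational invariant plane, then $[P,P]=0$.
\item[(iii)] Let $K$ be a quadratic field, and let $0\ne u\in\ngo\otimes K$
satisfy $Au=\alpha u$. Then $A\bar{u}=\alpha^{-1}\bar{u}$ and
$[u,\bar{u}]=0$.
\item[(iv)] If $\ngo$ is nonabelian of type $(n_1,\dots,n_r)$, then
$n_1\ge 3$ and all $n_i\ge 2$.
\end{itemize}
\end{lemma}

\begin{proof}
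The determinant in (i) and the number $\alpha\bar{\alpha}$ in (iii) are
rational units lying in $G$, so they equal $1$. The first three statements
follow, because $1$ is not an eigenvalue of $A$. By (i) we have $n_i\ge 2$,
and $n_2\le\binom{n_1}{2}$ then gives $n_1\ge 3$.
\end{proof}

We say that $\ngo$ has {\it no abelian factor} if its center $\zg$ lies in
$[\ngo,\ngo]$. The following reduction is the one used in \cite{LW}.

\begin{lemma}\label{abelian}
There is a decomposition $\ngo=\mg\oplus\ag$ into invariant ideals, where
$\mg$ has no abelian factor and $\ag$ is abelian with $\dim\ag\ne 1$.
\end{lemma}

\begin{proof}
Let $\ag$ be an invariant complement of $\zg\cap[\ngo,\ngo]$ in $\zg$, and
let $\mg$ be an invariant complement of $\ag$ in $\ngo$ containing
$[\ngo,\ngo]$. The center of $\mg$ is $\zg\cap[\ngo,\ngo]\subset[\mg,\mg]$,
and $\dim\ag\ne 1$ by Lemma \ref{det}(i).
\end{proof}

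\begin{proposition}\label{types}
An Anosov Lie algebra $\ngo$ of dimension at most $8$ with no abelian factor
has type $(3,3)$, $(4,2)$, $(6,2)$, $(4,2,2)$ or $(4,4)$.
\end{proposition}

\begin{proof}
By Lemma \ref{det}(iv), either the type is $(6,2)$ or all $n_i\le 5$. Assume
the latter. Then every eigenvalue has degree $2$, $3$, $4$ or $5$ over
$\QQ$, which is a power of a prime. Grouping the irreducible factors of the
characteristic polynomial according to that prime, we obtain a decomposition
into rational invariant subspaces
$$
\ngo=\ngo_{(2)}\oplus\ngo_{(3)}\oplus\ngo_{(5)}.
$$
Suppose that two complex eigenvectors, with eigenvalues $\alpha$ and
$\beta$, have a nonzero bracket, so that $\alpha\beta$ is an eigenvalue too.
None of $\alpha$, $\beta$, $(\alpha\beta)^{-1}$ is a root of unity. By Lemma
\ref{three}, none of the three corresponding primes differs from both of the
others, so the three coincide. Therefore the $\ngo_{(p)}$ are commuting
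ideals.

A nonzero $\ngo_{(p)}$ is nonabelian, as $\ngo$ has no abelian factor. All
the entries of its type are multiples of $p$, since the degrees of its
eigenvalues are. By Lemma \ref{det}(iv), its dimension is at least $4+2$,
$3+3$ or $5+5$ for $p=2,3,5$, respectively. Hence $\ngo=\ngo_{(p)}$ for a
single $p$. The type is $(3,3)$ if $p=3$, and it is $(4,2)$, $(4,2,2)$ or
$(4,4)$ if $p=2$.
\end{proof}

\section{Classification of rational Anosov Lie algebras}\label{cla}

\begin{center}{\bf Identification of the Lie algebra}\end{center}

Let $\ngo$ be a rational Lie algebra of dimension at most $8$ with no
abelian factor, and let $A$ be a normalized Anosov automorphism. We fix an
invariant complement $V$ of $Z=[\ngo,\ngo]$ and go through the types in
Proposition \ref{types}.

\case{Case $(3,3)$} The bracket $\Lambda^2V\to Z$ is bijective, so
$\ngo\simeq\fg_3^{\QQ}$.

\case{Cases $(4,2)$ and $(6,2)$} The eigenvalues $\mu,\mu^{-1}$ of $A$ on
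$Z$ are conjugate quadratic irrationals. They are real because $|\mu|\ne 1$,
so $K=\QQ(\mu)=\QQ(\sqrt{k})$ with $k\ge 2$ square-free. Choose a basis
$z,\bar{z}$ of $Z_K$ with $Az=\mu z$. For $u,v\in V_K$, let $\omega(u,v)$ be
the coefficient of $\bar{z}$ in $[u,v]$. Then $\omega$ is a nonzero
alternating form with $\omega(Au,Av)=\mu^{-1}\omega(u,v)$. Its radical $L$
and the conjugate of $L$ are the invariant subspaces
$$
L=\{u\in V_K:[u,V_K]\subset Kz\},\qquad
\bar{L}=\{u\in V_K:[u,V_K]\subset K\bar{z}\}.
$$
It follows that $[L,\bar{L}]=0$. Moreover $L\cap\bar{L}$ is central, so it
is zero.

Let $2m>0$ be the rank of $\omega$. The $m$-th exterior power of $\omega$ is
a volume form on $V_K/L$, so $A$ has determinant $\mu^{-m}$ on this
quotient. Since $\det A|_V=1$, we get
\begin{equation}\label{key}
\det A|_L=\mu^m\ne 1.
\end{equation}
In particular $L\ne 0$. As $\dim L=\dim V-2m$ is even and
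$2\dim L\le\dim V\le 6$, we conclude that $\dim L=2$.

If $\dim V=4$, then $V_K=L\oplus\bar{L}$, and so $[L,L]=Kz$. Lemma
\ref{descent}, applied to $\ag=L\oplus Kz\simeq\hg_3(K)$, gives
$\ngo\simeq\ngo_k^{\QQ}$.

If $\dim V=6$, then $m=2$. By (\ref{key}), $A$ acts on $[L,L]\subset Kz$ as
$\mu^2\ne\mu$, so $[L,L]=0$. Hence $L\oplus\bar{L}$ is abelian. Being stable
under conjugation, it equals $U_K$ for a $4$-dimensional invariant subspace
$U\subset V$. An invariant complement $P$ of $U$ in $V$ is abelian too, by
Lemma \ref{det}(ii). The map $U\to\Hom(P,Z)$, $u\mapsto\ad u|_P$, has
central kernel, so it is injective, and therefore bijective. By (\ref{g}),
$\ngo\simeq\ggo^{\QQ}$.

\case{Case $(4,2,2)$} The plane $W=C^2(\ngo)$ is central and $\ngo/W$ has
type $(4,2)$. This quotient has no abelian factor, for otherwise Lemma
\ref{abelian} would leave a nonabelian summand with at most two generators,
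against Lemma \ref{det}(iv). The previous case therefore gives a field
$K=\QQ(\sqrt{k})$, $k\ge 2$, and an invariant decomposition
$V_K=L\oplus\bar{L}$ such that
$$
[L,\bar{L}]\subset W_K,\qquad [L,L]=Kz,\qquad
Z_K=Kz\oplus K\bar{z}\oplus W_K
$$
for some vector $z$. Here $Az=\mu z$ with $\mu=\det A|_L$. The Jacobi
identity gives $[\bar{L},z]=[L,\bar{z}]=0$, and also $[z,\bar{z}]=0$. Thus
$W_K=[L,z]+[\bar{L},\bar{z}]$.

The map $L\to W_K$, $u\mapsto[u,z]$, is therefore nonzero. It is not
bijective, since that would give $\det A|_W=\mu^2\det A|_L=\mu^3\ne 1$. Its
kernel is then an invariant line $Ky$. Let $Kx$ be an invariant complement
in $L$, scaled so that $[x,y]=z$, and put $w=[x,z]$. Then $w,\bar{w}$ is a
basis of $W_K$. The vectors $x,y,z,w$ have eigenvalues
$\alpha,\beta,\alpha\beta,\alpha^2\beta$ for some $\alpha,\beta\in K$, and
their conjugates have the inverse eigenvalues by Lemma \ref{det}(iii).

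On $[\bar{x},y]\in W_K$, $A$ acts as $\alpha^{-1}\beta\ne\alpha^2\beta$, so
$[\bar{x},y]=c\bar{w}$ with $c\in K$. Put $y'=y-c\bar{z}$. If $c\ne 0$, then
$\alpha^{-1}\beta=\alpha^{-2}\beta^{-1}$, which says that $y$ and $\bar{z}$
have the same eigenvalue. So $y'$ is an eigenvector in any case, and
$$
[x,y']=z,\qquad [x,z]=w,\qquad [y',z]=0,\qquad [\bar{x},y']=0.
$$
Hence $x$ and $y'$ generate a subalgebra
$\ag=\la x,y',z,w\ra_K\simeq\lgo_4(K)$ with
$\ngo\otimes K=\ag\oplus\bar{\ag}$. The generators of $\ag$ commute with
those of $\bar{\ag}$, by the last equality, its conjugate and Lemma
\ref{det}(iii). Lemma \ref{descent} gives $\ngo\simeq\lgo_k^{\QQ}$.

\case{Case $(4,4)$} Here $Z=\Lambda^2V/R$ for an invariant plane $R$. Fix an
isomorphism $\Lambda^4V\simeq\QQ$. The wedge product is then a symmetric
bilinear form on $\Lambda^2V$ of signature $(3,3)$, whose isotropic vectors
over any extension field are the decomposable ones. It is invariant because
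$\det A|_V=1$, and it identifies $R^{\perp}$ with $Z^*$. (Its restrictions
to $R^{\perp}$ and $R$ are, up to a factor, the Pfaffian forms of $\ngo$ and
of its dual, in the sense of \cite{Sch,LW}.)

The invariant subspace $R\cap R^{\perp}$ of $Z^*$ is not a line, by Lemma
\ref{det}(i). Nor is it all of $R$. Indeed, a totally isotropic plane has a
basis $x\wedge y$, $x\wedge y'$, and then $\QQ x=\{v\in V:v\wedge R=0\}$
would be an invariant line. Therefore $\Lambda^2V=R\oplus R^{\perp}$. Now
$R^{\perp}\otimes\RR$ is the sum of the expanding and the contracting
subspaces of $A$, and both are totally isotropic since $A$ preserves the
form. So $R^{\perp}$ has signature $(2,2)$, and $R$ has signature $(1,1)$.

Consequently $R$ has an orthogonal basis $r,s$ with
$r\wedge r=-k\,s\wedge s\ne 0$ for some square-free $k\ge 1$. The vectors
$r\pm\sqrt{k}s$ are isotropic, so they can be written as
$e_{\pm}\wedge f_{\pm}$ over $\QQ(\sqrt{k})$. For $k\ge 2$ we choose
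$e_-=\bar{e}_+$ and $f_-=\bar{f}_+$. Since
$$
e_+\wedge f_+\wedge e_-\wedge f_-=2\,r\wedge r\ne 0,
$$
the equations (\ref{ef}) define a basis $X_1,\dots,X_4$ of $V$. In this
basis $R=R_k$, and so $\ngo\simeq\hg_k^{\QQ}$.

\medskip
\begin{center}{\bf Existence of Anosov automorphisms}\end{center}

The constructions below are of the kinds found in \cite{Sml,Dn,Lrt,LW}. In
each of them the eigenvalues are visibly algebraic units.

\case{Cases $\QQ^n$, $\fg_3^{\QQ}$ and $\ggo^{\QQ}$} Let $B_2$ and $B_3$ be
the companion matrices of $X^2-3X+1$ and $X^3-X-1$. The first has
eigenvalues $\lambda^{\pm1}$ with $\lambda>1$. The second has one real
eigenvalue $\theta>1$ and two of modulus $\theta^{-1/2}$. Direct sums of
copies of $B_2$ and $B_3$ show that $\QQ^n$ is Anosov for $n\ge 2$. On
$\fg_3^{\QQ}$ we take $B_3\oplus\Lambda^2B_3$; the eigenvalues of the second
summand are the inverses of those of the first. On $\ggo^{\QQ}$ we let $B_2$
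act on $P$ and $B_2^2$ on $Z$. The induced map on $\Hom(P,Z)$ has
eigenvalues $\lambda^{\pm1},\lambda^{\pm3}$.

\case{Cases $\ngo_k^{\QQ}$ and $\lgo_k^{\QQ}$} Let $\epsilon=a+b\sqrt{k}$,
where $a,b$ are positive integers with $a^2-kb^2=1$. Multiplying $x,y,z,w$
by $\epsilon,\epsilon,\epsilon^2,\epsilon^3$ defines a $K$-linear
automorphism of $\lgo_4(K)$, and likewise of $\hg_3(K)$. Over $\QQ$, its
eigenvalues are of the form $\epsilon^{\pm j}$ with $1\le j\le 3$.

\case{Case $\hg_k^{\QQ}$} Let $t_{\pm}=t_0\pm t_1\sqrt{k}$ and
$d_{\pm}=d_0\pm d_1\sqrt{k}$, with $t_i,d_i\in\ZZ$ and $d_+d_-=1$. By
(\ref{ef}), the formulas
\begin{equation}\label{Ah}
Ae_{\pm}=f_{\pm},\qquad Af_{\pm}=-d_{\pm}e_{\pm}+t_{\pm}f_{\pm}
\end{equation}
define a rational linear map of $V$. It preserves $L_+$ and $L_-$, so by
(\ref{h}) it extends to an automorphism of $\hg_k^{\QQ}$. Its eigenvalues
are the roots of the two polynomials $X^2-t_{\pm}X+d_{\pm}$, together with
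the four products of a root of one and a root of the other. Take $d_{\pm}=1$
and $t_{\pm}=t_0\pm\sqrt{k}$ with $t_0>2+\sqrt{k}$. The roots are then
$\lambda_+^{\pm1}$ and $\lambda_-^{\pm1}$ with $\lambda_+>\lambda_->1$, and
$A$ is Anosov.

\medskip
We can now collect what has been proved.

\begin{theorem}[Lauret and Will]\label{rat}
A rational Lie algebra of dimension at most $8$ is Anosov if and only if it
is isomorphic to one of the following, where $k$ is square-free:
\begin{itemize}
\item $\QQ^n$, $2\le n\le 8$;
\item $\fg_3^{\QQ}$ and $\ngo_k^{\QQ}$ $(k\ge 2)$, of dimension $6$;
\item $\fg_3^{\QQ}\oplus\QQ^2$, $\ngo_k^{\QQ}\oplus\QQ^2$ $(k\ge 2)$,
$\ggo^{\QQ}$, $\hg_k^{\QQ}$ $(k\ge 1)$ and $\lgo_k^{\QQ}$ $(k\ge 2)$, of
dimension $8$.
\end{itemize}
No two of these are isomorphic.
\end{theorem}

\begin{proof}
Write an Anosov Lie algebra as $\mg\oplus\ag$, according to Lemma
\ref{abelian}. If $\mg\ne 0$, then it is one of the Lie algebras of
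dimension $6$ or $8$ identified above. Since $\dim\ag\ne 1$, the sum is on
the list. The converse follows from the constructions just given, because a
direct sum of Anosov Lie algebras is Anosov. The last assertion is
Proposition \ref{distinct}.
\end{proof}

\section{Real Anosov Lie algebras and signatures}\label{sign}

The real completions of the Lie algebras in Theorem \ref{rat} were computed
in Section \ref{models}, so the real classification needs no further work.

\begin{theorem}[Lauret and Will]\label{real}
A real Lie algebra of dimension at most $8$ is Anosov if and only if it is
isomorphic to $\RR^n$ with $2\le n\le 8$ or to one of
$$
\hg_3\oplus\hg_3,\quad \fg_3,\quad \hg_3\oplus\hg_3\oplus\RR^2,\quad
\fg_3\oplus\RR^2,\quad \ggo,\quad \hg,\quad \lgo_4\oplus\lgo_4.
$$
Its Anosov rational forms are those given in Table {\rm\ref{result}}.
\end{theorem}

\begin{remark}
The split forms $\hg_3(\QQ)\oplus\hg_3(\QQ)$,
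$\hg_3(\QQ)\oplus\hg_3(\QQ)\oplus\QQ^2$ and $\lgo_4(\QQ)\oplus\lgo_4(\QQ)$
are not Anosov, since the field attached to them in the proof of Proposition
\ref{distinct} is $\QQ$. The determination of {\it all} the rational forms
of these real Lie algebras is an independent result of \cite{LW}, which we
have neither used nor reproved.
\end{remark}

\begin{proposition}[Der\'e]\label{signatures}
The signatures of the Anosov automorphisms of the nonabelian Lie algebras in
Theorem {\rm\ref{rat}} are exactly those given in Table {\rm\ref{result}}.
\end{proposition}

\begin{proof}
We may assume that $A$ is normalized. Call an invariant subspace {\it
balanced} if half of its eigenvalues lie outside the unit circle. Rational
invariant planes are balanced, so by Lemma \ref{abelian} it is enough to
consider Lie algebras with no abelian factor. The descriptions in Section
\ref{cla} show that the eigenvalues on $\fg_3^{\QQ}$, $\ggo^{\QQ}$ and
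$\lgo_k^{\QQ}$ come in pairs $\lambda,\lambda^{-1}$, so these are balanced.
For $\ngo_k^{\QQ}$ and $\hg_k^{\QQ}$ we saw that $Z$ is balanced, while $V$
contributes $\{2,2\}$ or $\{1,3\}$ because $\det A|_V=1$. For $\hg_1^{\QQ}$,
the rational planes spanned by $e_{\pm},f_{\pm}$ correspond to the only two
isotropic lines of $R_1$. They are therefore preserved by $A^2$, and $V$ is
balanced. Hence no signature is missing from the table.

The automorphisms of $\ngo_k^{\QQ}$ and $\hg_k^{\QQ}$ constructed in Section
\ref{cla} are balanced. To obtain the other signatures for $k\ge 2$, take
$t_{\pm}=\epsilon^{\pm2}$ and $d_{\pm}=\epsilon^{\pm1}$ in (\ref{Ah}), with
$\epsilon>2$ as above. The polynomial $X^2-\epsilon^2X+\epsilon$ is positive
at $0$ and negative at $1$, so its roots satisfy $0<\rho'<1$ and
$\rho=\epsilon/\rho'>\epsilon$. The conjugate polynomial has two nonreal
roots of modulus $\epsilon^{-1/2}$. The four products have moduli
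$\rho\epsilon^{-1/2}>1$ and $\rho'\epsilon^{-1/2}<1$, twice each. This gives
signature $\{3,5\}$ on $\hg_k^{\QQ}$. The $K$-linear automorphism
$$
x\mapsto y,\qquad y\mapsto-\epsilon x+\epsilon^2y,\qquad z\mapsto\epsilon z
$$
of $\hg_3(K)$ has the same four roots and $\epsilon^{\pm1}$ as its
eigenvalues over $\QQ$. This gives signature $\{2,4\}$ on $\ngo_k^{\QQ}$.
\end{proof}

An Anosov diffeomorphism of an infranilmanifold $N/\Gamma$ lifts to the
nilmanifold $N/(\Gamma\cap N)$, because $\Gamma\cap N$ is a characteristic
subgroup of finite index in $\Gamma$. The correspondence recalled in the
Introduction thus yields the following.

\begin{corollary}
Let $f$ be an Anosov diffeomorphism of an infranilmanifold of dimension
$n\le 8$ which is not covered by a torus. Then either $n=6$ and $f$ has
signature $\{3,3\}$ or $\{2,4\}$, or $n=8$ and $f$ has signature $\{4,4\}$
or $\{3,5\}$. All four signatures occur on nilmanifolds.
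\end{corollary}

\section{Appendix: Algebraic units}

An algebraic number is a {\it unit} if its monic minimal polynomial over
$\QQ$ has integer coefficients and constant term $\pm1$. The units form a
multiplicative group, and the rational ones are $\pm1$. The eigenvalues of a
matrix in $\Gl_n(\ZZ)$ are units. Conversely, if the eigenvalues of a
rational matrix are units, then its invariant factors are products of such
minimal polynomials, so its rational canonical form lies in $\Gl_n(\ZZ)$.

The next lemma is a symmetric version of several statements of Mainkar
\cite[Section 3]{Mnk}, and its proof uses her idea of multiplying the
conjugates over $\QQ(\alpha)$.

\begin{lemma}\label{three}
Let $\alpha,\beta,\gamma$ be algebraic units with $\alpha\beta\gamma=1$. If
the degree of $\alpha$ over $\QQ$ is prime to the degrees of $\beta$ and of
$\gamma$, then $\alpha$ is a root of unity.
\end{lemma}

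\begin{proof}
Put $F=\QQ(\alpha)$ and $E=\QQ(\alpha,\beta,\gamma)$. The number
$[F(\beta):\QQ]$ is divisible by the coprime degrees of $\alpha$ and
$\beta$, so the minimal polynomial of $\beta$ over $\QQ$ remains irreducible
over $F$. Its constant term is $\pm1$, and hence $N_{E/F}(\beta)=\pm1$. In
the same way $N_{E/F}(\gamma)=\pm1$. Taking the norm of
$\alpha\beta\gamma=1$ gives $\alpha^{[E:F]}=\pm1$.
\end{proof}

\end{document}
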